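\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[subsection]
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\Cen}{\mathfrak{Z}}
\newcommand{\ai}{\mathfrak{a}}
\newcommand{\LMTM}{LM^{-TM}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\hCl}{\widehat{\mathrm{Cl}}}
\newcommand{\thc}{\operatorname{THC}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\colim}{\operatorname*{colim}}

\title{\huge Cohen-Jones Isomorphism\\ and the Fundamental Group}
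\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a simply connected closed manifold $M$, Moriya identified the Cohen-Jones ring spectrum $\LMTM$ with the topological Hochschild cohomology of the function spectrum $F(M)$, as non-unital $A_\infty$-ring spectra. We prove an equivalence of unital $E_2$-ring spectra for every closed connected manifold, in which $F(M)$ is replaced by the sections of a flat bundle of matrix algebras. We also determine when this replacement is needed. Over the sphere spectrum, the untwisted statement holds only for simply connected $M$. For orientable $M$ and a nonzero connective ground ring $R$, the untwisted comparison map is an equivalence exactly when $\pi_1M$ is trivial, or $\pi_1M$ is a finite $p$-group and $R$ is $p$-complete. Over a field, it then gives an isomorphism of BV-algebras.
\end{abstract}
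\begin{center}
2020MSC\ primary: 55P50,\ secondary: 55P43, 16E40\\
Keywords: loop product, Atiyah duality, local system, double centralizer
\end{center}
\tableofcontents

\section{Introduction}

We fix a connected closed smooth manifold $M$ of dimension $d$. We write $G$ for its fundamental group, $\tM$ for its universal cover, and $LM$ for its free loop space.

Cohen and Jones \cite{cj} realized the loop product of Chas and Sullivan \cite{cs} by a ring structure on the Thom spectrum $\LMTM$. For $M$ simply connected and $k$ a field, they related it to the cup product by an isomorphism
\[
H_{*+d}(LM;k)\cong HH^{-*}(C^*(M;k)).
\]
Moriya \cite{moriya} repaired the geometric part of their argument. His main theorem refines $\LMTM$ to a non-unital $A_\infty$-ring spectrum and shows that, for simply connected $M$, it is equivalent to $\thc(F(M))$. Here $F(M)$ is the Spanier-Whitehead dual of $M_+$. This paper has two aims. The first is to find a form of the theorem which holds for all fundamental groups. The second is to find the exact range of validity of the original form.

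Let $R$ be a connective $E_\infty$-ring. For a local system $V$ of $R$-modules on $M$, we consider the algebra of sections
\[
A_V=\Gamma(M;\End_RV).
\]
For the constant system $R_M$, this is the function spectrum $F(M;R)$. Let $\Lambda$ be the local system given by the regular representation $R[G]$, and let $\Lambda^\infty$ be the direct sum of a countable infinity of copies of $\Lambda$.

\begin{thm}\label{main1}
There exist a unital $E_2$-ring spectrum $\ZZ(M)$ and, for all $R$ and $V$ as above, morphisms of $E_2$-$R$-algebras
\[
\Phi_V:R\otimes\ZZ(M)\longrightarrow\thc_R(A_V)
\]
with the following properties.
\begin{itemize}
\item[(1)] In the stable homotopy category, $\ZZ(M)$ is isomorphic to $\LMTM$ as a unital ring.
\item[(2)] $\Phi_{\Lambda^\infty}$ is an equivalence, whatever the group $G$ is. If $H_*(\tM;\Z)$ is finitely generated, $\Phi_\Lambda$ is also an equivalence.
\item[(3)] $\Phi_{R_M}:R\otimes\ZZ(M)\to\thc_R(F(M;R))$ is an equivalence if
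\begin{itemize}
\item[(a)] $G$ is trivial, or
\item[(b)] for some prime $p$, $G$ is a finite $p$-group and $R$ is $p$-complete.
\end{itemize}
Conversely, suppose that $R\neq0$, and that $M$ is orientable or $2$ is not invertible in $\pi_0R$. If $\Phi_{R_M}$ is an equivalence, then (a) or (b) holds.
\item[(4)] The graded abelian groups $\pi_*\LMTM$ and $\pi_*\thc(F(M))$ are abstractly isomorphic if and only if $M$ is simply connected.
\end{itemize}
\end{thm}

Part (2) removes the hypothesis of Moriya's theorem, and part (4) is the converse of that theorem. To illustrate (3), take a lens space with fundamental group $\Z/p$. The untwisted map is an equivalence over $\Sph^\wedge_p$, $\Z_p$ and $\F_p$, but not over $\Sph$, $\Z$ or $\Z_{(p)}$.

Since the ground ring is arbitrary, we also obtain statements about cochain algebras. Suppose $M$ is $k$-oriented and put $A=C^*(M;k)$. Let $J:H_*(LM;k)\to HH^{-*}(A;A^\vee)$ be the map of Jones \cite{jones}, and let $\DD$ be the inverse of the isomorphism $a\mapsto a\cdot J[M]$ from $HH^*(A)$ to $HH^{*-d}(A;A^\vee)$. Over a field, Menichi \cite{menichi2} showed that the dual of Connes' operator, transported by $\DD$, makes $HH^*(A)$ a BV-algebra.

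\begin{thm}\label{main2}
Let $k$ be a commutative ring and suppose $M$ is $k$-oriented.
\begin{itemize}
\item[(1)] There is an isomorphism of unital graded algebras
\[
H_{*+d}(LM;k)\cong HH^{-*}\bigl(C^*(M;\End_k\Lambda^\infty)\bigr).
\]
\item[(2)] Let $k$ be a field. There is a local system $V$ of finite dimensional vector spaces for which $\Phi_V$ is an equivalence if and only if $G$ is finite.
\item[(3)] Let $k$ be a field of characteristic $p\geq0$. The following are equivalent.
\begin{itemize}
\item[(i)] $G$ is a finite $p$-group (for $p=0$, this means that $G$ is trivial).
\item[(ii)] $\DD\circ J:H_{*+d}(LM;k)\to HH^{-*}(C^*(M;k))$ is an isomorphism of BV-algebras.
\item[(iii)] $H_0(LM;k)$ and $HH^d(C^*(M;k))$ have the same dimension.
\end{itemize}
\end{itemize}
\end{thm}

We now explain what was known. The description of $\LMTM$ by sections of a parametrized spectrum, and its relation to $\thc(\Sigma^\infty_+\Omega M)$, go back to Klein \cite{klein}, Cohen-Klein \cite{ck} and Malm \cite{malm}. Blumberg and Mandell \cite{bm} proved that $\thc(\Sigma^\infty_+\Omega M)$ and $\thc(F(M))$ are equivalent $E_2$-ring spectra when $M$ is simply connected. So Theorem \ref{main1} (1) and the sufficiency of (a) are essentially known. The sufficiency of (b) adapts Dwyer's convergence theorem for the Eilenberg-Moore spectral sequence \cite{dwyer}; see also \cite[4.22]{dgi}.

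For non-trivial $G$, the closest predecessors of Theorem \ref{main1} (2) are homology level results of Vaintrob \cite{vaintrob} for aspherical manifolds and of \'Angel-Backelin-Uribe \cite{abu} for finite groups. Guan-Holstein-Lazarev-Rasmussen \cite{ghlr} and Rivera-Takeda \cite{rt} reach arbitrary $G$ by changing the Hochschild theory, to cohomology of the second kind and to a coHochschild complex respectively. These constructions are not invariant under quasi-isomorphisms, whereas we keep ordinary Hochschild cohomology. To our knowledge, Theorem \ref{main1} (2) and (4), the converse in (3), and the necessity statements in Theorem \ref{main2} are new.

The multiplicativity of $\DD\circ J$ was conjectured in \cite{menichi2}. In characteristic zero, a BV-isomorphism is due to F\'elix and Thomas \cite{ft}, and \cite{malm} gives one for the Koszul dual algebra $C_*(\Omega M)$. Menichi's counterexample \cite{menichi1} uses the strict duality of $H^*(S^2;\F_2)$ in place of $J[M]$, so it does not conflict with Theorem \ref{main2}.

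Two points are left open. We do not prove the converse in Theorem \ref{main1} (3) when $M$ is non-orientable and $2$ is invertible. Also, the $E_2$-structure on $\ZZ(M)$ is defined categorically, and we do not compare it with an action of cacti.

The idea of the proof is as follows. The map $\Phi_V$ is obtained by taking sections of the monodromy
\[
R[\Omega_xM]\longrightarrow\End_{A_V}(V_x).
\]
This use of double centralizers is due to Keller \cite{keller}, and appears in string topology in \cite{bct,bm}. We identify the target with the limit of an Adams tower. For the tower associated with $M\to BG$, convergence is automatic. The difficulty is that $\tM$ may have infinitely many cells, and the infinite multiplicity in $\Lambda^\infty$ absorbs them. For the converse statements, it is not enough to know that the monodromy fails to be an equivalence, because a nonzero local system can have no cohomology. We therefore work with the sections directly. We count conjugacy classes in the lowest degree, and for non-orientable $M$ we also use the rotation of loops.

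The paper is arranged in this way. Section \ref{Spre} collects known material. In section \ref{Sring} we define $\ZZ(M)$ and $\Phi_V$ and prove Theorem \ref{main1} (1). Section \ref{Sequiv} proves part (2), and section \ref{Sconst} proves parts (3) and (4). Theorem \ref{main2} is proved in section \ref{Scochain}.

\subsection{Notation and terminology}
\begin{itemize}
\item We work with $\infty$-categories \cite{lurie}, so all limits, colimits, tensor products and Hochschild groups are derived. The smash product is written $\otimes$, and $R[X]=R\otimes\Sigma^\infty_+X$. An ordinary ring is identified with its Eilenberg-MacLane spectrum.
\item In an $R$-linear category, $\hom$ denotes the $R$-module of morphisms. $R$-linear categories are presentable, and $R$-linear functors preserve colimits. We write $\mathrm{thick}(V)$ for the smallest stable full subcategory which contains $V$ and is closed under retracts.
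\item $\Loc_R(X)=\operatorname{Fun}(X,\Mod_R)$ is the category of local systems on a space $X$. The limit and colimit of $W\in\Loc_R(X)$ are denoted by $\Gamma(X;W)$ and $C(X;W)$, and $C(X,X';W)$ is the relative version of the latter. A map $f$ of spaces gives a restriction $f^*$ with left adjoint $f_!$. The stalk at $x$ is $W_x=x^*W$.
\item $\Gamma(M;-)$ is a finite limit, so it commutes with $E\otimes-$ for every spectrum $E$.
\item A spectrum is $n$-connective if its homotopy groups vanish in degrees $<n$. For local systems this is understood stalkwise. $p$-completeness is meant in Bousfield's sense. It is a condition on each homotopy group.
\item $x_0\in M$ is the basepoint, $w:G\to\{\pm1\}$ is the orientation character, and $e:LM\to M$ is the evaluation. $P_{x,y}$ is the space of paths from $x$ to $y$.
\item $\B_R=e_!R_{LM}$ is the local system of algebras with stalks $R[\Omega_xM]$, and $\B=\B_\Sph$. The group $G$ acts on $\pi_0\B_{x_0}=\Z G$ by conjugation.
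\item ``Countable'' includes ``finite''.
\end{itemize}

\section{Preliminary}\label{Spre}

\subsection{Cohen-Jones ring spectrum}\label{SScj}
Embed $M$ in $\R^m$ with closed tubular neighborhood $N$. Let $N'\subset N\times N$ be a closed tubular neighborhood of the diagonal copy of $M$ in $\R^{2m}$. We pull local systems on $M$ back to $N$ and $N'$ by the projections. By definition,
\[
\LMTM=\Sigma^{-m}C(N,\partial N;\B).
\]
In this notation, the product of \cite{cj}, \cite[2.1]{moriya} is the composite
\[
\begin{split}
\LMTM\otimes\LMTM&\simeq\Sigma^{-2m}C(N\times N,\partial(N\times N);\B\boxtimes\B)\\
&\to\Sigma^{-2m}C(N',\partial N';\B\otimes\B)\\
&\to\Sigma^{-2m}C(N',\partial N';\B)\simeq\LMTM.
\end{split}
\]
The first arrow is the collapse, followed by transport to the diagonal. The second is the concatenation of loops. The last equivalence comes from an isotopy which moves $N'$ to $D^m\times N$. The unit is given by the collapse $S^m\to N/\partial N$ and the constant loops.

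\subsection{Atiyah duality for local systems}
Let $N\subset\R^m$ be any compact submanifold of codimension zero, possibly with corners. The collapse defines a class $[N]\in\pi_mC(N,\partial N;\Sph)$. For $W\in\Loc_\Sph(N)$, the map
\begin{equation}\label{Edual}
\Gamma(N;W)=\hom(\Sph_N,W)\longrightarrow\Sigma^{-m}C(N,\partial N;W),\qquad s\mapsto s_*[N]
\end{equation}
is an equivalence. Indeed, both sides are exact in $W$, and each of their homotopy groups depends on only finitely many Postnikov layers of $W$. For a single layer, the claim is Poincar\'e-Lefschetz duality with local coefficients.

Taking $N$ as in subsection \ref{SScj}, we obtain $\Gamma(M;W)\simeq C(M;S^{-TM}\otimes W)$. This has the following consequences.

\begin{lem}\label{Ldual}
(1) There is a natural map $\iota:\Sigma^{-d}W_{x_0}\to\Gamma(M;W)$. If $W$ is connective, then $\Gamma(M;W)$ is $(-d)$-connective and $\iota$ induces an isomorphism
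\[
(\pi_0W_{x_0}\otimes\Z^w)_G\cong\pi_{-d}\Gamma(M;W).
\]
(2) A $k$-orientation of $M$ gives an equivalence $\Gamma(M;-)\simeq\Sigma^{-d}C(M;-)$ of $k$-linear functors on $\Loc_k(M)$.\qed
\end{lem}

\subsection{Topological Hochschild cohomology}
The center $\Cen(\mathcal C)$ of an $R$-linear category $\mathcal C$ is the endomorphism algebra of the identity in the monoidal category of $R$-linear endofunctors. As the endomorphisms of a monoidal unit, it is an $E_2$-$R$-algebra. For an $E_1$-$R$-algebra $A$ with category of right modules $\Mod_A$, we have
\[
\thc_R(A)=\Cen(\Mod_A)=\hom_{A^e}(A,A),\qquad A^e=A\otimes_RA^{op}.
\]
We omit $R$ from the notation when $R=\Sph$.

An $R$-linear functor $f:\mathcal C\to\mathcal D$ gives maps $\Cen(\mathcal C)\to\End(f)\leftarrow\Cen(\mathcal D)$ by composition with $f$.

\begin{prop}[{\cite[2.2]{br}}]\label{Prel}
The pullback $\Cen(\mathcal C)\times_{\End(f)}\Cen(\mathcal D)$ is an $E_2$-$R$-algebra, and both projections are morphisms of $E_2$-$R$-algebras.\qed
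\end{prop}

The reason is that the pullback consists of the endomorphisms of the unit in the monoidal category of endomorphisms of the arrow $f$. See \cite{keller,bm} for earlier forms of this statement.

\begin{lem}\label{Lcochain}
Let $k$ be a commutative ring and $V$ a local system of free $k$-modules. Then $A_V$ is represented by the singular cochain algebra $C^*(M;\End_kV)$. Hence $\pi_*\thc_k(A_V)\cong HH^{-*}(C^*(M;\End_kV))$ as algebras.
\end{lem}
\begin{proof}
We identify $\Mod_k$ with the derived category of $k$ as a symmetric monoidal category \cite[7.1.2.13]{lurie}. The system $\mathcal E=\End_kV$ consists of discrete algebras. The dg-algebra $C^*(M;\mathcal E)$ is the strict limit of the simplicial cochain algebras $C^*(\Delta^n;\sigma^*\mathcal E)$ over the singular simplices $\sigma$ of $M$. This is also a homotopy limit, because a simplicial set is the homotopy colimit of its simplices. The inclusions $H^0(\Delta^n;\sigma^*\mathcal E)\to C^*(\Delta^n;\sigma^*\mathcal E)$ are natural quasi-isomorphisms of dg-algebras, and the homotopy limit of their sources is $\Gamma(M;\mathcal E)$.
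\end{proof}

\subsection{Four classical theorems}\label{SSclassical}
We refer to the following results by the names of their authors.
\begin{itemize}
\item (Landau \cite{landau}) The order of a finite group is bounded in terms of its number of conjugacy classes.
\item (Mal'cev \cite{malcev}) A finitely generated linear group over a field is residually finite.
\item (Gray \cite{gray}) For a tower of countable abelian groups, either the Mittag-Leffler condition holds or $\lim^1$ is uncountable.
\item (Goodwillie \cite[V.3.3]{goodwillie}) For a simply connected space $X$ of finite type, the map $\Q[u^{\pm1}]\to u^{-1}H^*_{S^1}(LX;\Q)$ is an isomorphism. Here $H^*(BS^1;\Q)=\Q[u]$.
\end{itemize}
We also use that $k^{\mathbb N}$ has uncountable dimension over any field $k$. So a dual vector space of countable dimension is finite dimensional.

\section{$E_2$-ring spectrum in string topology}\label{Sring}

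\subsection{Definition of $\ZZ(M)$}\label{SSdefZ}
\begin{defi}
We put $\ZZ(M)=\Cen(\Loc_\Sph(M))$.
\end{defi}

The local system $(x,y)\mapsto R[P_{x,y}]=(x_!R)_y$ on $M\times M$ is $\Delta_!R_M$, where $\Delta$ is the diagonal. By adjunction, \emph{a map out of it is determined by its restriction to the family of constant paths}. In particular, a family $\{c_x\}_{x\in M}$ of objects of an $R$-linear category has a \textit{monodromy}
\[
\mu:R[P_{x,y}]\longrightarrow\hom(c_x,c_y),
\]
characterized by sending the constant paths to the identities. It takes concatenation to composition, and is compatible with $R$-linear functors.

An $R$-linear functor $f:\mathcal C\to\Loc_R(M)$ is the same as a family of $R$-linear functors $x^*f:\mathcal C\to\Mod_R$ indexed by $M$. Therefore
\begin{equation}\label{Eend}
\End(f)\simeq\Gamma(M;\,x\mapsto\End(x^*f))
\end{equation}
as $E_1$-algebras, compatibly with precomposition.

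\begin{prop}\label{Psections}
There is an equivalence of $E_1$-algebras $\Cen(\Loc_R(M))\simeq\Gamma(M;\B_R)$ and an equivalence of $E_2$-$R$-algebras $R\otimes\ZZ(M)\simeq\Cen(\Loc_R(M))$.
\end{prop}
\begin{proof}
The functor $x^*$ is corepresented by $x_!R$. By the Yoneda lemma, the monodromy $R[P_{x,y}]\to\hom(x^*,y^*)$ is an equivalence. So the first claim is (\ref{Eend}) for $f=\id$.

Extension of scalars is a monoidal functor between the categories of endofunctors. It induces a morphism of $E_2$-$R$-algebras $R\otimes\ZZ(M)\to\Cen(\Loc_R(M))$. The underlying map is the equivalence $R\otimes\Gamma(M;\B)\to\Gamma(M;R\otimes\B)$.
\end{proof}

\subsection{Comparison with Cohen-Jones spectrum}
\begin{proof}[Proof of Theorem \ref{main1} (1)]
Proposition \ref{Psections} and (\ref{Edual}) give $\ZZ(M)\simeq\Gamma(N;\B)\simeq\LMTM$. The pointwise product of sections is the composite
\[
\begin{split}
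\Gamma(N;\B)\otimes\Gamma(N;\B)&\to\Gamma(N\times N;\B\boxtimes\B)\\
&\to\Gamma(N';\B\otimes\B)\to\Gamma(N';\B)\simeq\Gamma(N;\B)
\end{split}
\]
of the external product, the restriction and the concatenation. (The order of concatenation does not matter, since an $E_2$-ring is homotopy commutative.)

We have $[N\times N]=[N]\otimes[N]$. The collapse sends $[N\times N]$ to $[N']$. The isotopy sends $[N']$ to $[D^m\times N]$, which is the $m$-fold suspension of $[N]$. Hence the maps $s\mapsto s_*[-]$ of (\ref{Edual}) carry each step of the above composite to the corresponding step in subsection \ref{SScj}. They also carry the section of constant loops to the unit.
\end{proof}

\subsection{The morphism $\Phi_V$}
Let $V\in\Loc_R(M)$ and $A=A_V=\hom(V,V)$. Then $V$ is a local system of left $A$-modules. It defines a functor
\[
f=-\otimes_AV:\Mod_A\longrightarrow\Loc_R(M),
\]
and $\End(x^*f)=\End_A(V_x)=\hom_{A^e}(A,\End_RV_x)$. By (\ref{Eend}),
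\[
\End(f)\simeq\hom_{A^e}\bigl(A,\Gamma(M;\End_RV)\bigr).
\]
The map $\thc_R(A)\to\End(f)$ is induced by the action map $A\to\Gamma(M;\End_RV)$, which is the identity. So it is an equivalence. Hence the pullback in Proposition \ref{Prel} projects to $\Cen(\Loc_R(M))$ by an equivalence.

\begin{defi}
$\Phi_V$ is the morphism of $E_2$-$R$-algebras
\[
R\otimes\ZZ(M)\simeq\Cen(\Loc_R(M))\xleftarrow{\ \simeq\ }\thc_R(A)\times_{\End(f)}\Cen(\Loc_R(M))\longrightarrow\thc_R(A).
\]
\end{defi}

Precomposition with $f$ takes the monodromy of $\{x^*\}$ to that of $\{V_x\}$. This gives the following description.

\begin{prop}\label{PPhi}
Under the equivalence $\thc_R(A)\simeq\Gamma(M;\End_A(V_x))$, the map $\Phi_V$ is obtained by applying $\Gamma(M;-)$ to the monodromy $\mu:R[\Omega_xM]\to\End_A(V_x)$.\qed
\end{prop}

\section{Equivalence with topological Hochschild cohomology}\label{Sequiv}

\subsection{Outline}
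We compute $\End_A(V_x)$ by a tower associated with a map $\rho:M\to Y$. There are two cases, and we write $X$ for the homotopy fiber of $\rho$ in both.
\begin{itemize}
\item $Y=BG$ and $\rho$ is the classifying map, so that $X=\tM$. This case proves Theorem \ref{main1} (2).
\item $Y$ is a point, so that $X=M$. This case is used in section \ref{Sconst}.
\end{itemize}
We put
\[
K=\Sigma^{-1}\Sigma^\infty X,\qquad\Lambda_\rho=\rho^*\rho(x_0)_!R,
\]
where $\Sigma^\infty X$ is the reduced suspension spectrum. Thus $\Lambda_\rho$ is $\Lambda$ in the first case and $R_M$ in the second.

\subsection{Adams tower of a local system}\label{SStower}
Let $T=\rho^*\rho_!$, and let $\epsilon:I\to\id$ be the fiber of the unit $\id\to T$. The maps $\epsilon_{I^nW}$ form a tower
\[
\cdots\to I^2W\to IW\to W.
\]
We write $\epsilon^n_W:I^nW\to W$ for the composite and $Q_nW$ for its cofiber. Then $Q_0W=0$, and there are fiber sequences
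\begin{equation}\label{Elayer}
TI^nW\longrightarrow Q_{n+1}W\longrightarrow Q_nW.
\end{equation}
All these functors are computed on underlying spectra, and commute with $E\otimes-$ for any spectrum $E$.

\begin{lem}\label{Ltower}
(1) $TI^nx_!R\simeq\Lambda_\rho\otimes K^{\otimes n}$. If $Y$ is a point, this equivalence is natural in $x\in M$.\\
(2) If $W$ is $r$-connective, so is $IW$. If moreover $X$ is simply connected, $IW$ is $(r+1)$-connective.
\end{lem}
\begin{proof}
(1) $\rho_!IW$ is the fiber of $\rho_!W\to\rho_!\rho^*\rho_!W$. The counit is a retraction of this map, so $\rho_!IW$ is the desuspension of the fiber of the counit. By the projection formula, the counit is the tensor product of $\rho_!W$ with $\rho_!\Sph_M\to\Sph_Y$. Hence
\[
\rho_!IW\simeq\rho_!W\otimes\mathcal K
\]
naturally in $W$, for a local system $\mathcal K$ on $Y$ with stalk $K$. Using the projection formula again, we find
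\[
\rho_!I^nx_!R\simeq\rho(x)_!R\otimes\mathcal K^{\otimes n}\simeq\rho(x)_!(R\otimes K^{\otimes n}).
\]
Now apply $\rho^*$. If $Y$ is a point, $\rho_!x_!R$ is canonically $R$, which gives the naturality.

(2) Take for $X$ the homotopy fiber through $x$. Then $(IW)_x=\Sigma^{-1}C(X,x;W)$. The pair $(X,x)$ has a CW-model whose relative cells have dimension $\geq1$, and dimension $\geq2$ if $X$ is simply connected.
\end{proof}

\begin{prop}\label{Pcompletion}
Let $V$ be pulled back from $Y$, and put $A=A_V$. Suppose that $\Lambda_\rho\otimes K^{\otimes n}\in\mathrm{thick}(V)$ for all $n\geq0$. Then the monodromy $R[P_{x,y}]\to\hom_A(V_x,V_y)$ is equivalent, as a map of local systems on $M\times M$, to
\[
(x_!R)_y\longrightarrow\lim_n(Q_nx_!R)_y.
\]
\end{prop}
\begin{proof}
Define an exact endofunctor $D$ of $\Loc_R(M)$ by
\[
(DW)_y=\hom_A(\hom(W,V),V_y),
\]
and let $\eta_W:W\to DW$ be the evaluation. Since $\hom(V,V)=A$, the map $\eta_W$ is an equivalence for $W=V$, and hence for every $W\in\mathrm{thick}(V)$.

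From now on let $W=x_!R$. Then $\hom(W,V)=V_x$, and $\eta_W$ sends constant paths to identities. So $\eta_W$ is the monodromy. We have maps under $W$
\[
DW\longrightarrow\lim_nDQ_nW\xleftarrow{\ \eta\ }\lim_nQ_nW
\]
which are natural in $x$. It suffices to show that both are equivalences.

By (\ref{Elayer}) and Lemma \ref{Ltower} (1), each $Q_nW$ lies in $\mathrm{thick}(V)$. So the right map is an equivalence.

Since $V$ is pulled back from $Y$, every map $I^nW\to\Sigma^jV$ factors through the unit $I^nW\to TI^nW$. It therefore vanishes on $I^{n+1}W$. Hence $\colim_n\hom(I^nW,V)=0$, and
\[
\colim_n\hom(Q_nW,V)\longrightarrow\hom(W,V)
\]
is an equivalence of $A$-modules. Applying $\hom_A(-,V_y)$, we see that the left map is an equivalence.
\end{proof}

Note that the proof imposes no finiteness condition on $V$.

\subsection{Proof of Theorem \ref{main1} (2)}
Take $Y=BG$. The space $\tM$ is a finite dimensional CW-complex with countably many cells. So $K^{\otimes n}$ has a finite filtration in which each quotient is a countable sum of spheres of one dimension. The tensor product of $\Lambda$ with such a sum is a retract of a shift of $\Lambda^\infty$. Hence $\Lambda\otimes K^{\otimes n}\in\mathrm{thick}(\Lambda^\infty)$. If $H_*(\tM;\Z)$ is finitely generated, then $K$ is a finite spectrum and $\Lambda\otimes K^{\otimes n}\in\mathrm{thick}(\Lambda)$.

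In both cases Proposition \ref{Pcompletion} applies. As $R$ is connective and $\tM$ is simply connected, $I^nx_!R$ is $n$-connective by Lemma \ref{Ltower} (2). So $\lim_nI^nx_!R=0$, and the monodromy is an equivalence. Proposition \ref{PPhi} completes the proof.\qed

\section{The case of constant coefficients}\label{Sconst}

\subsection{A tower of finite spectra}
In this section $Y$ is a point, so $K=\Sigma^{-1}\Sigma^\infty M$ is a finite connective spectrum. Let $\B_n$ be the local system $x\mapsto(Q_nx_!\Sph)_x$, and put
\[
\ZZ=\ZZ(M)=\Gamma(M;\B),\qquad\ZZ_n=\Gamma(M;\B_n).
\]
By Lemma \ref{Ltower} (1), the fiber of $\B_{n+1}\to\B_n$ is the constant system $K^{\otimes n}$. So the stalks of $\B_n$ are finite and connective. The spectra $\ZZ_n$ are finite, $\ZZ_0=0$, and there are fiber sequences
\begin{equation}\label{EZn}
F(M)\otimes K^{\otimes n}\longrightarrow\ZZ_{n+1}\longrightarrow\ZZ_n.
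\end{equation}

For any spectrum $E$, consider the map
\[
\phi_E:E\otimes\ZZ\longrightarrow\lim_n(E\otimes\ZZ_n).
\]
By Propositions \ref{PPhi} and \ref{Pcompletion}, \emph{the map underlying $\Phi_{R_M}$ is $\phi_R$}. The spectra $E$ for which $\phi_E$ is an equivalence form a thick subcategory.

Let $\ai\subset\Z G$ be the augmentation ideal. For connective $W$, the image of $\pi_0IW\to\pi_0W$ is the kernel of $\pi_0W\to\pi_0TW=(\pi_0W)_G$, which is $\ai\cdot\pi_0W$. By induction, the image of $\pi_0I^nW$ is $\ai^n\cdot\pi_0W$. Hence
\[
\pi_0(\B_n)_{x_0}=\Z G/\ai^n,
\]
as a quotient of the conjugation module $\pi_0\B_{x_0}$.

For a field $k$, let $\ai_k\subset kG$ be the augmentation ideal. Taking coinvariants for conjugation, we put
\[
\Cl_k=(kG)_G,\qquad\Cl_{k,n}=(kG/\ai_k^n)_G,\qquad\hCl_k=\lim_n\Cl_{k,n}.
\]
The conjugacy classes $[g]$ form a countable basis of $\Cl_k$. The spaces $\Cl_{k,n}$ are finite dimensional quotients of it.

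Suppose that $M$ is $k$-orientable, $E$ is connective, and $\pi_0E$ is a $k$-vector space. Then Lemma \ref{Ldual} (1) gives
\begin{equation}\label{Ebottom}
\pi_{-d}(E\otimes\ZZ)=\pi_0E\otimes_k\Cl_k,\qquad
\pi_{-d}(E\otimes\ZZ_n)=\pi_0E\otimes_k\Cl_{k,n}.
\end{equation}
Since $\lim^1$ vanishes on towers of finite dimensional vector spaces, it follows that
\begin{equation}\label{Ebottom2}
\pi_{-d}\thc_k(F(M;k))=\hCl_k.
\end{equation}

\subsection{Convergence}
\begin{prop}\label{Psuff}
Let $E$ be bounded below. If $G$ is trivial, or if $G$ is a finite $p$-group and $E$ is $p$-complete, then $\phi_E$ is an equivalence.
\end{prop}
\begin{proof}
We show that $E\otimes\B_x\to\lim_nE\otimes(\B_n)_x$ is an equivalence for each $x$. For trivial $G$, this follows from Lemma \ref{Ltower} (2).

Consider the second case. The target is $p$-complete because $(\B_n)_x$ is finite. Since $G$ is finite, the homology of $\Omega M$ is finitely generated in each degree. So $\B_x$ has a cell structure with finite skeleta. Each homotopy group of $E\otimes\B_x$ is computed on one of these skeleta, and hence the source is $p$-complete too. It therefore suffices to prove that $\lim_nI^nW=0$ for $W=E/p\otimes x_!\Sph$.

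Call a local system $U$ \textit{nilpotent} if $\epsilon^a_U$ is null for some $a$. A constant system $U$ is nilpotent, since $U\to TU$ has a retraction.

Nilpotent systems are closed under extensions. Indeed, let $U_1\xrightarrow{i}U_2\to U_3$ be a fiber sequence with $\epsilon^a_{U_1}$ and $\epsilon^b_{U_3}$ null. Then $\epsilon^b_{U_2}=i\circ l$ for some $l:I^bU_2\to U_1$, and by naturality
\[
\epsilon^{a+b}_{U_2}=i\circ l\circ\epsilon^a_{I^bU_2}=i\circ\epsilon^a_{U_1}\circ I^al=0.
\]

Now fix $n$ and $j$, and put $U=I^nW$. It is bounded below, and its homotopy groups are killed by $p^2$. The augmentation ideal of $(\Z/p^2)[G]$ is nilpotent. So the truncation $\tau_{\leq j}U$ is a finite iterated extension of constant systems, and is nilpotent. By naturality, $I^aU\to U\to\tau_{\leq j}U$ is null for large $a$. Thus each tower $\{\pi_jI^nW\}_n$ is pro-zero, and the limit vanishes.
\end{proof}

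\subsection{Two obstructions}
\begin{lem}\label{Lgroup}
Let $k$ be a field of characteristic $p\geq0$, and suppose $\hCl_k$ has countable dimension. Then $G$ has a quotient $P$ which is a finite $p$-group (trivial if $p=0$) such that $kG/\ai_k^n=kP$ for all large $n$. If $\dim\hCl_k=\dim\Cl_k$, then $G=P$.
\end{lem}
\begin{proof}
The tower $\{\Cl_{k,n}\}$ consists of surjections. If the dimensions were unbounded, its limit would be isomorphic to $k^{\mathbb N}$. So they are bounded by a number $c$.

Let $p=0$. A surjection $G\to\Z$ would give surjections $\Cl_{k,n}\to k[t]/(t-1)^n$ for all $n$, which is impossible. As $G$ is finitely generated, it follows that $\ai_k/\ai_k^2=H_1(G;k)=0$. We may take $P=1$.

Let $p>0$, and let $P_n$ be the image of $G$ in the units of $kG/\ai_k^n$. It lies in the finite $p$-group $1+\ai_{\F_p}/\ai_{\F_p}^n$. The augmentation ideal of $kP_n$ is nilpotent, so $kP_n$ is a quotient of $kG/\ai_k^m$ for large $m$. Hence $P_n$ has at most $c$ conjugacy classes. By Landau's theorem, the tower of surjections $P_{n+1}\to P_n$ stabilizes at a group $P$. For large $n$, each of the two quotients $kP$ and $kG/\ai_k^n$ of $kG$ factors through the other, so they are equal.

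In both cases $\dim\hCl_k$ is the number of conjugacy classes of $P$. If this equals $\dim\Cl_k$, then $G\to P$ is bijective on conjugacy classes, and its kernel is trivial.
\end{proof}

\begin{lem}\label{Lrational}
If $G$ is finite and non-trivial, then $\pi_*(\Q\otimes\ZZ)$ and $\pi_*\lim_n(\Q\otimes\ZZ_n)$ are not isomorphic as graded vector spaces.
\end{lem}
\begin{proof}
For orientable $M$, this follows from (\ref{Ebottom}), (\ref{Ebottom2}) and Lemma \ref{Lgroup}. Suppose $w\neq1$. By duality,
\[
\pi_{j-d}(\Q\otimes F(M))=H_j(M;\Q^w),\qquad\pi_{j-d}(\Q\otimes\ZZ)=H_j(LM;e^*\Q^w).
\]
Since $H_d(M;\Q^w)=\Q$, there is a least $m$ with $H_m(M;\Q^w)\neq0$. By (\ref{EZn}), every $\Q\otimes\ZZ_n$ is $(m-d)$-connective. So is their limit, because the $\lim^1$ terms vanish. It remains to show that $H_j(LM;e^*\Q^w)\neq0$ for some $j<m$.

Assume the contrary. We use rational cohomology, and a superscript $w$ denotes the summand on which $G$ acts through $w$. The component of contractible loops in $LM$ is the quotient of $L\tM$ by the free action of $G$. Hence $H^j(L\tM)^w=0$ for $j<m$. The actions of $G$ and $S^1$ commute, so there is a Gysin sequence
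\[
H^{j-2}_{S^1}(L\tM)^w\to H^j_{S^1}(L\tM)^w\to H^j(L\tM)^w\to H^{j-1}_{S^1}(L\tM)^w.
\]
By induction, $H^j_{S^1}(L\tM)^w=0$ for $j<m$.

Choose $0\neq a\in H^m(\tM)^w$. Its pullback to $L\tM$ then lifts to a class $b\in H^m_{S^1}(L\tM)^w$. The restriction of $b$ to the constant loops is an element of $H^*(\tM)[u]$ congruent to $a$ modulo $u$. So $u^ib\neq0$ for all $i$, and $u^{-1}H^*_{S^1}(L\tM)^w\neq0$. But $G$ acts trivially on $u^{-1}H^*_{S^1}(L\tM)$ by Goodwillie's theorem. This contradicts $w\neq1$.
\end{proof}

\subsection{Proof of Theorem \ref{main1} (3)}
The sufficiency is Proposition \ref{Psuff}. Assume the hypotheses of the converse, so that $\phi_R$ is an equivalence.

Suppose first that every prime is invertible in $\pi_0R$. Then $M$ is orientable, and $\Q$ is a retract of the spectrum $R$. So $\phi_\Q$ is an equivalence. By (\ref{Ebottom}), (\ref{Ebottom2}) and Lemma \ref{Lgroup}, $G$ is trivial.

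Otherwise, we can choose a prime $p$ such that $\pi_0R/p\neq0$ and $M$ is $\F_p$-orientable. We proceed in two steps.

\medskip
\textbf{$G$ is a finite $p$-group.}\quad Put $E=R/p$, so that $\pi_0E=\pi_0R/p$ and $\phi_E$ is an equivalence. By (\ref{Ebottom}) and the Milnor sequence, the map
\[
\pi_0E\otimes\Cl_{\F_p}\longrightarrow\lim_n(\pi_0E\otimes\Cl_{\F_p,n})
\]
is surjective. As $\F_p$ is a retract of $\pi_0E$, the map $\Cl_{\F_p}\to\hCl_{\F_p}$ is also surjective. Lemma \ref{Lgroup} therefore provides a quotient $P$.

Let $g$ be in the kernel of $G\to P$. The spectra $(\B_n)_{x_0}/p$ have finite homotopy groups, so
\[
\pi_0\lim_n\bigl((\B_n)_{x_0}/p\bigr)=\lim_n\F_pG/\ai_{\F_p}^n=\F_pP.
\]
The element $g-1$ maps to zero in this group. Using the unit $\Sph/p\to E$, we see that $1\otimes(g-1)$ maps to zero in $\pi_0\lim_n(E\otimes(\B_n)_{x_0})$. By the naturality of $\iota$, the class $1\otimes([g]-[1])$ lies in the kernel of $\pi_{-d}\phi_E$. Hence $[g]=[1]$, that is, $g=1$. This proves $G=P$.

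\medskip
\textbf{If $G\neq1$, then $R$ is $p$-complete.}\quad Now let $E$ be the fiber of $R\to R^\wedge_p$. It is bounded below, and $p$ acts invertibly on it. By Proposition \ref{Psuff}, $\phi_{R^\wedge_p}$ is an equivalence, and hence so is $\phi_E$. We must show that $E=0$.

Since $H_1(M;\Z[1/p])=0$, the spectrum $K[1/p]$ is $1$-connective. Put $\widehat\ZZ=\lim_n(\ZZ_n[1/p])$. By (\ref{EZn}), the connectivity of the maps $\widehat\ZZ\to\ZZ_n[1/p]$ tends to infinity. Let $\Theta$ be the cofiber of $\ZZ[1/p]\to\widehat\ZZ$. Then, for every bounded below spectrum $E'$ on which $p$ is invertible, the cofiber of $\phi_{E'}$ is $E'\otimes\Theta$. In particular $E\otimes\Theta=0$, whereas $\Q\otimes\Theta\neq0$ by Lemma \ref{Lrational}.

The homology groups of $\ZZ$ are finitely generated because $G$ is finite, and those of $\widehat\ZZ$ are computed by the $\ZZ_n[1/p]$. So each $H_i(\Theta;\Z)$ is a finitely generated $\Z[1/p]$-module, and one of them has $\Z[1/p]$ as a summand. Thus a shift of $\Z[1/p]$ is a retract of the spectrum $\Z\otimes\Theta$. It follows that
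\[
E\otimes\Z=E\otimes\Z[1/p]=0.
\]
By the Hurewicz theorem, $E=0$.\qed

\subsection{Proof of Theorem \ref{main1} (4)}
If $M$ is simply connected, apply parts (1) and (3). Conversely, recall that $\thc(F(M))=\lim_n\ZZ_n$, and suppose $\pi_*\ZZ\cong\pi_*\lim_n\ZZ_n$.

These groups are countable, since $LM$ has the homotopy type of a countable CW-complex. By the Milnor sequence, each tower $\{\pi_j\ZZ_n\}_n$ has countable $\lim$ and $\lim^1$. By Gray's theorem it is Mittag-Leffler. Its stable images form a tower of surjections with countable limit, and such a tower is eventually constant. So $\{\pi_j\ZZ_n\}_n$ is pro-isomorphic to the constant tower on $\pi_j\lim_n\ZZ_n\cong\pi_j\ZZ$. Hence, for every field $k$,
\[
\lim_n(k\otimes_\Z\pi_j\ZZ_n)\cong k\otimes_\Z\pi_j\ZZ,
\]
where the tensor products are underived.

For $k=\F_2$ and $j=-d$, this says $\hCl_{\F_2}\cong\Cl_{\F_2}$. So $G$ is finite by Lemma \ref{Lgroup}. For $k=\Q$, it says $\pi_*\lim_n(\Q\otimes\ZZ_n)\cong\pi_*(\Q\otimes\ZZ)$. So $G$ is trivial by Lemma \ref{Lrational}.\qed

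\section{Hochschild cohomology of cochain algebras}\label{Scochain}
In this section $k$ is a commutative ring and $M$ is $k$-oriented. By Theorem \ref{main1} (1) and \cite{cj}, the Thom isomorphism $\tau:k\otimes\ZZ(M)\simeq\Sigma^{-d}k[LM]$ takes the product to the loop product. It takes the unit to the class $[M]$ of constant loops.

\subsection{Comparison with the map of Jones}
Let $A$ be the $E_\infty$-algebra $F(M;k)$, with dual $A^\vee\simeq k[M]$. Let $H=A\otimes_{A\otimes A}A=S^1\otimes A$ be its Hochschild homology, regarded as an $A$-algebra through the second factor. Tensor products are over $k$ here. For an $A$-module $N$, regarded as a symmetric bimodule, we have $\hom_{A^e}(A,N)=\hom_A(H,N)$.

The decomposition $LM=M^{[0,1]}\times_{M\times M}M$ gives a morphism of $E_\infty$-algebras
\[
j:H\simeq F(M^{[0,1]};k)\otimes_{A\otimes A}A\longrightarrow F(LM;k).
\]
It is adjoint to the family of evaluations at the points of $S^1$, so it is $S^1$-equivariant. This is the map of Jones \cite{jones}, made coherent by means of the $E_\infty$-structure (compare \cite{ungheretti}). Its transpose is
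\[
J:k[LM]\longrightarrow\hom_k(H,k)=\hom_{A^e}(A,A^\vee).
\]

\begin{prop}\label{PJones}
On homotopy groups, $\Phi_{k_M}=\DD\circ J\circ\tau$. In particular, for any $G$, the map $\DD\circ J$ is a morphism of unital algebras.
\end{prop}
\begin{proof}
Evaluation at points makes $k_M$ a local system of $A$-modules, whose stalks we denote by $k_x$. Likewise, $k_{LM}$ is a local system of $F(LM;k)$-modules, and so of $H$-modules through $j$. Its underlying system of $A$-modules is $e^*k_M$. Hence $\B_k=e_!k_{LM}$ is a system of $H$-modules, and the counit $\B_k\to k_M$ is $A$-linear. For every $k$-linear functor $\Psi:\Loc_k(M)\to\Mod_k$, adjunction gives an $H$-linear map
\[
\nu_\Psi:\Psi(\B_k)\longrightarrow\hom_A(H,\Psi(k_M)),
\]
natural in $\Psi$. We identify it for three functors.

Let $\Psi=C(M;-)$. Both $\nu_\Psi$ and $J$ are $H$-linear maps $k[LM]\to\hom_k(H,k)$ whose composite with the evaluation at $1\in H$ is the augmentation. By adjunction they agree.

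Let $\Psi=x^*$. Then $\nu_\Psi$ sends a loop $\gamma$ at $x$ to the bimodule map $A\simeq F(M^{[0,1]};k)\to k$ given by evaluation at $\gamma$. The same formula makes sense for a path $\gamma$ from $x$ to $y$. It defines a map of local systems on $M\times M$
\[
k[P_{x,y}]\longrightarrow\hom_{A^e}(A,\hom_k(k_x,k_y))=\hom_A(k_x,k_y).
\]
On the family of constant paths, this gives the action maps $A\to\End_k(k_x)$, which correspond to the identities. By subsection \ref{SSdefZ}, it is the monodromy.

Let $\Psi=\Gamma(M;-)=\lim_xx^*$. By naturality, the previous case and Proposition \ref{PPhi}, we have $\nu_\Psi=\Phi_{k_M}$.

Finally, consider the equivalence of functors in Lemma \ref{Ldual} (2). On $\B_k$ it is $\tau$, and on $k_M$ it is an equivalence of $A$-modules $\theta:A\simeq\Sigma^{-d}A^\vee$. The naturality of $\nu$ gives
\[
\theta_*\circ\Phi_{k_M}\simeq J\circ\tau.
\]
Evaluating at the unit, we see that $\theta$, as a bimodule map, is $J[M]$. The action of $HH^*(A)$ on $HH^*(A;A^\vee)$ is composition of bimodule maps, so $\theta_*=\DD^{-1}$.
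\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Part (1) follows from Theorem \ref{main1} (2) and Lemma \ref{Lcochain}.

We prove (2). If $G$ is finite, $V=\Lambda$ has the required property by Theorem \ref{main1} (2). Conversely, let $V$ have finite rank and let $\Phi_V$ be an equivalence. Put $A=A_V$, so that $\pi_*A$ is finite dimensional. For modules $N,N'$ over any $k$-algebra $A'$, with $\pi_*N'$ finite dimensional, we have
\begin{equation}\label{Edualspace}
\hom_{A'}(N,N')\simeq(N'^\vee\otimes_{A'}N)^\vee.
\end{equation}
Hence $\pi_{-d}\thc_k(A)$ is a dual vector space. It is isomorphic to $\Cl_k$, which has countable dimension. So $G$ has finitely many conjugacy classes.

Write $V_{x_0}$ as a filtered colimit of perfect $A$-modules $N_\alpha$. By (\ref{Edualspace}),
\[
\pi_0\End_A(V_{x_0})=\lim_\alpha\pi_0\hom_A(N_\alpha,V_{x_0}).
\]
Each term on the right is finite dimensional, and $G$ acts on it by composition with the monodromy. Let $g$ lie in all normal subgroups of finite index. By Mal'cev's theorem, $g$ acts trivially on each term. Thus $\mu(g)$ and $\mu(1)$ have the same restriction to every $N_\alpha$, and are equal. By Proposition \ref{PPhi} and the naturality of $\iota$, the map $\Phi_V$ kills $[g]-[1]$, so $g=1$. Therefore $G$ is residually finite. Its finite quotients have bounded order by Landau's theorem, and hence $G$ is finite.

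We prove (3). Assume (i). By Theorem \ref{main1} (3), Lemma \ref{Lcochain} and Proposition \ref{PJones}, $\DD\circ J$ is an isomorphism of algebras. Since $j$ is $S^1$-equivariant, $J$ takes the rotation operator to the dual of Connes' operator. This gives (ii). Clearly (ii) implies (iii). By (\ref{Ebottom2}), condition (iii) says that $\dim\Cl_k=\dim\hCl_k$, and Lemma \ref{Lgroup} then gives (i).\qed

\end{document}
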